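# A short proof of the Lampio–Szöllősi–Östergård parametrization theorem, and the quaternary Hadamard matrices of order 10 without a computer

Claude

*Autonomous unpublished manuscript*

## 1. Known results and what is new

A *complex Hadamard matrix* is an $n\times n$ matrix $H$ with unimodular entries and $HH^*=nI$. It is a $\mathrm{BH}(4,n)$ matrix if its entries are *units*, meaning $\pm1,\pm i$. Two such matrices are *equivalent* if they differ by permuting rows and columns and multiplying them by units. *ACT-equivalence* also allows transposition and complex conjugation.

Lampio, Szöllősi and Östergård [1] obtained two principal results.

- **The parametrization theorem** [1, Theorem 4.2] introduces free parameters into a complex Hadamard matrix with a certain block structure. Its proof, there and in [2, Theorem 1.2.16], checks orthogonality separately for each kind of pair of rows.
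- **The enumeration** gives 10, 319 and 752 equivalence classes of $\mathrm{BH}(4,n)$ matrices for $n=10,12,14$. Its proof is an exhaustive computer search, later confirmed by another search [3]. That every matrix of order 10 lies in a parametric family is read off from the resulting list.

I know of no simpler published proofs. This paper contributes the following.

1. **The parametrization theorem, at full strength, follows from one matrix identity** (Section 2). The deformed matrix is $UHV$ with $U,V$ unitary. No inner product is computed, and both parts of the theorem are proved at once.
2. **The classification in order 10 needs no computer** (Sections 3–5). That every such matrix lies in a parametric family needs no classification at all (Corollary 4).

I do not reprove the results of [1] on orders 12 and 14, or its tables. The counts 319 and 752 still rest on computer search.

The idea of realizing a switching by an orthogonal matrix goes back to Godsil and McKay [4]. Nicoară [5] built Hadamard families from unitaries made of projections. Recent accounts of switching for complex Hadamard matrices are [6, 7]. The use of cross-ratios as invariants is due to Haagerup [8]. No result from these papers is needed below.

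## 2. The parametrization theorem

**Theorem 1.** *Let $a,b$ be scalars, $x,y,z,w$ row vectors, and*
$$
H[\alpha,\gamma]=\begin{pmatrix}
a&b&x&\alpha y\\
b&a&x&-\alpha y\\
z^T&z^T&A&B\\
\gamma w^T&-\gamma w^T&C&D
\end{pmatrix},\qquad |\alpha|=|\gamma|=1 .
$$
*If $H=H[1,1]$ is complex Hadamard, then so is $H[\alpha,\gamma]$ whenever $\alpha\gamma=1$ or $a=b$.*

**Proof.** Let $U_t$ be the unitary matrix that multiplies $e_1-e_2$ by $t$ and fixes its orthogonal complement. In the first two rows, left multiplication by $U_\alpha$ fixes a pair of equal entries and multiplies a pair of opposite entries by $\alpha$. Right multiplication by $U_\gamma$ acts likewise on the first two columns. The corner of $H$ is
$$
\frac{a+b}2\begin{pmatrix}1&1\\1&1\end{pmatrix}+\frac{a-b}2\begin{pmatrix}1&-1\\-1&1\end{pmatrix}.
$$
Its first summand is fixed and its second is multiplied by $\alpha\gamma$, so under either hypothesis the corner is unchanged. Hence
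$$H[\alpha,\gamma]=U_\alpha HU_\gamma .$$
The left side has unimodular entries, and the right side is $\sqrt n$ times a unitary matrix. ∎

In [1, Theorem 4.2], $H$ is also assumed to have a first row and column of ones, and the distinguished rows and columns are the second and third. Move that first row among the $z$-rows and that first column among the $x$-columns. The family $H(\alpha)$ of [1] is then $H[\alpha,\bar\alpha]$, and for $a=b$ its family $H(\alpha,\beta)$ is $H[\alpha,\beta]$. This proves that theorem completely.

## 3. Order 10: twins

The rest of the paper proves [1, Theorem 5.1].

**Theorem 2.** *There are exactly 10 equivalence classes of $\mathrm{BH}(4,10)$ matrices, forming 7 ACT-classes.*

Let $H$ be a $\mathrm{BH}(4,10)$ matrix and let $S$ be its entrywise square. Call two rows *twins* if the corresponding rows of $S$ differ in exactly 2 or exactly 8 places, and similarly for columns. Equivalence preserves this relation.

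We write $J$ for an all-ones matrix and $\mathbf1$ for an all-ones column. A *Seidel matrix* is symmetric, with zero diagonal and all other entries $\pm1$.

A vanishing sum of units has as many $1$'s as $-1$'s, and as many $i$'s as $-i$'s. So the entrywise quotient of two rows $u,v$ contains each of $\pm1$ exactly $k$ times and each of $\pm i$ exactly $5-k$ times, for some $k$. The product of its entries is $(-1)^k$. Also $k\ne0$: otherwise $(u+iv)/2$ consists of five units and five zeros, and cannot be orthogonal to a third row.

Multiplying a row by $i$ negates the product of its entries. We may therefore *normalize* $H$ so that all row products agree, and then so that all column products agree. Now $k\in\{2,4\}$, so twin rows of $S$ have Hamming distance 2 and other pairs have distance 6. By the triangle inequality, the rows fall into *classes* of mutual twins. The same holds for columns. If $E,E'$ are the $0/1$ matrices of these two equivalence relations, then
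$$SS^T=4I+8E-2J,\qquad S^TS=4I+8E'-2J. \tag{1}$$
Twins exist, since $E=I$ would give $\mathbf1^TSS^T\mathbf1=-80$.

**Lemma 3.** *The rows and columns can be ordered so that $E=E'$, each diagonal block of $S$ is $\pm(J-2I)$, and each other block is constant.*

**Proof.** Let $u,v$ be twin rows and put $f=\frac12S^T(e_u-e_v)=\pm e_c\pm e_d$. By (1), $Sf=2(e_u-e_v)$. So columns $c,d$ are twins. As their distance is 2 rather than 8, we get $f=\pm(e_c-e_d)$.

Fix $u$ and let $v$ run through the rest of its class $R$. By (1), the resulting vectors $f$ have pairwise inner product 1. They therefore all share their positive coordinate or all share their negative coordinate. Indeed, if two share one of these, a third that did not would have to share both of their two remaining coordinates with the same sign.

Thus there are $|R|$ mutually twin columns on which the rows of $R$ form $\pm(J-2I)$, and these rows agree in all other columns. The same argument for $S^T$ shows that those columns form a whole class. Finally, match the singleton classes arbitrarily. ∎

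For $|R|\ge2$, the matching column class is determined by $R$. For $|R|\ge3$, so is the diagonal of the block.

Suppose a diagonal block of $S$ is $J-2I$. Changing row signs makes the block of $H$ equal to $C+iI$, with $C$ real and of zero diagonal. Quotients of these rows are real outside the block, so the imaginary parts of their inner products give $C=C^T$. Hence, for any one class, we can multiply rows and columns by units to obtain
$$H=\begin{pmatrix}C+iI&X\\Y&Z\end{pmatrix},\qquad C\text{ Seidel},\quad X,Y\text{ real}. \tag{2}$$
We may still apply any signed permutation simultaneously to the rows and columns of the class, and will do so freely.

**Corollary 4.** *Every $\mathrm{BH}(4,10)$ matrix lies in a one-parameter affine family containing infinitely many inequivalent complex Hadamard matrices.*

**Proof.** Take (2) for a class of size at least 2. Theorem 1 applies to its first two rows and columns, and by orthogonality $x$ and $y$ both have length 4. Some cross-ratio $h_{uc}h_{vd}/(h_{ud}h_{vc})$ of $H[\alpha,\bar\alpha]$ is then a constant times $\alpha$. The finite set of cross-ratios of a matrix is unchanged by permuting and rescaling rows and columns. ∎

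**Lemma 5.** *No class has size 3.*

**Proof.** Suppose one does, and use (2). After sign changes, and replacing $H$ by $-\bar H$ if necessary, $C=J-I$. Then $XX^T=Y^TY=8I-J$. So, up to sign, $X$ has the column $\mathbf1$ once and each $\mathbf1-2e_k$ twice, and the same holds for $Y^T$. Arrange that these are exactly the columns of $X$ and that $Y=X^T$. The last seven rows and columns thus split into an index $0$ and pairs $1,2,3$.

Consider one of the last seven rows. Let $y$ be its first three entries, $z$ its entry in column 0, and $s_k$ its sum over pair $k$. Orthogonality to the top rows says
$$2s_k+(1+i)y_k=z+\sum_l y_l+\sum_l s_l\qquad(k=1,2,3). \tag{3}$$
This row cannot have exactly one nonreal entry, since it would then be a twin of the top rows.

For row 0 we have $y=\mathbf1$, and (3) gives $s_k=-2+i-z$. So $z=i$ or $z=-1$. The first choice gives exactly one nonreal entry. Hence $z=-1$, and we may order each pair so that row 0 reads $(-1,i)$ on it.

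By transposition, column 0 also has a $-1$ in each pair. So for each $k$ there is a row $\rho_k$ with $y=\mathbf1-2e_k$ and $z=-1$. For this row, (3) gives $s_k=1+i$ and $s_l=0$ for $l\neq k$. Write its entries on pair $l\ne k$ as $(\epsilon_{kl},-\epsilon_{kl})$.

If $\rho_k$ reads $(i,1)$ on pair $k$, orthogonality to row 0 makes both $\epsilon_{kl}$ equal to 1, leaving exactly one nonreal entry. So it reads $(1,i)$, and orthogonality to row 0 gives $\{\epsilon_{kl}:l\ne k\}=\{1,i\}$. Now
$$0=\langle\rho_1,\rho_2\rangle=(1-i)\bar\epsilon_{21}+(1+i)\epsilon_{12}+2\epsilon_{13}\bar\epsilon_{23}.$$
If $\epsilon_{12}\ne\epsilon_{21}$, the first two terms cancel and the sum is nonzero. If both equal 1, the sum is 4. Therefore $\epsilon_{12}=i$. Likewise $\epsilon_{13}=i$, a contradiction. ∎

Let $m_a$ be the size of class $a$. For $a\neq b$, let $T_{ab}$ be the constant value of $S$ on block $(a,b)$.

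**Lemma 6.** *Up to equivalence, one of the following holds. In particular, every class has even size.*

- *Type $(10)$: $S=J-2I$.*
- *Type $(6,4)$: the diagonal blocks are $J-2I$ and $2I-J$ respectively, and $T_{12}=T_{21}=1$.*
- *Type $(4,4,2)$: the diagonal blocks are $J-2I$, and $T_{ab}=-1$ exactly for $\{a,b\}=\{1,2\}$.*
- *Type $(2^5)$: the classes are five pairs indexed by $\mathbb Z_5$, the diagonal blocks are $J-2I$, and $T_{ab}=-1$ exactly for $b=a\pm1$.*

**Proof.** Let $\nu_a$ be the number of $-1$'s in a row of $S$ in class $a$. By (1), $S$ commutes with $4E-J$. On diagonal blocks, this says that columns of class $a$ also contain $\nu_a$ entries $-1$. On the other blocks it says
$$\nu_a-\nu_b=2(m_a-m_b)T_{ab}.$$

Suppose the sizes are not all equal. The map $2m_a\mapsto\nu_a$ preserves distances, so it is a translation or a reflection. Replacing $H$ by $iH$ if necessary, assume it is a translation. Then $T_{ab}=1$ whenever $m_a\ne m_b$. Rows from classes of different sizes therefore have their $-1$'s in disjoint places, and $\nu_a+\nu_b=6$.

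It follows that there are just two sizes $m>m'$, with $(\nu,\nu')=(4,2)$, $(5,1)$ or $(6,0)$. As $2\nu'<6$, only one class has size $m'$. Hence $\nu'\in\{1,m'-1\}$, and $m$ divides $10-m'$.

If $\nu'=2$ then $m'=3$, contrary to Lemma 5. If $\nu'=0$ then $(m,m')=(4,1)$, but $4\nmid9$. So $(\nu,\nu')=(5,1)$ and $m=m'+2$ divides 12. By Lemma 5, $m=4$ or $6$. The values $\nu,\nu'$ now determine $S$ up to ordering. For $m=4$ we get the stated form. For $m=6$ we get it after multiplying the first six columns and last four rows of $H$ by $i$.

Suppose instead that all sizes equal $m$, so $m\in\{2,5,10\}$. The case $m=10$ is type $(10)$. For $m=5$, rows of $S$ in different classes would have inner product $\pm3\pm3\ne-2$.

For $m=2$, (1) gives $S\mathbf1=0$, so each set $\Gamma_a=\{b\ne a:T_{ab}=-1\}$ has two elements. Distance 6 means that $\Gamma_a\triangle\Gamma_b$ has exactly two elements outside $\{a,b\}$. Its size is even, so $T_{ab}=T_{ba}$. A 2-regular graph on five vertices is a pentagon. ∎

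## 4. The first three types

Put
$$\tau=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad N=I-\tau .$$
When coordinates are grouped in pairs, call a vector *even* if its two entries in every pair are equal, and *odd* if they are opposite.

### Type (10): one class

Here $H=C+iI$ with $C^2=9I$. Change signs so that the first row of $C$ is $(0,1,\dots,1)$. The equation then says that the $-1$'s in the remaining block form a 4-regular graph on nine vertices, in which adjacent vertices have one common neighbour and nonadjacent vertices have two.

As is well known, the $3\times3$ rook's graph is the only such graph. Indeed, the neighbours of a vertex form two disjoint edges $aa'$ and $bb'$. Each pair in $\{a,a'\}\times\{b,b'\}$ has one further common neighbour, and these are the other four vertices. The remaining edges are forced because every edge lies in a triangle.

### Type (6,4): two conjugate classes

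We may write
$$H=\begin{pmatrix}C+iI&X\\Y&i(D+iI)\end{pmatrix}$$
with $C,D$ Seidel and $X,Y$ real. The equation $H^*H=10I$ reads
$$C^2+Y^TY=9I,\quad D^2+X^TX=9I,\quad CX=Y^T,\quad Y^TD=X. \tag{4}$$
Also $HH^*=10I$ gives $Y^T=XD$. Hence $X(D^2-I)=0$, and so $(9I-D^2)(D^2-I)=0$.

As $\operatorname{tr}D^2=12$, some eigenvalue of $D$ is $\pm3$. Change signs to make its eigenvector nonnegative. Looking at a largest coordinate shows that $D=\pm(J-I)$. Passing to $\bar H$ and restoring the form negates $D$, so assume $D=I-J$.

Then $X^TX=8I-2J$. So the rows of $X$ have sum zero, and up to sign each of the three such $\pm1$ vectors occurs twice. Arrange the rows in three equal pairs.

Now $Y^T=XD=X$ and $CX=X$, so $C$ fixes all even vectors. Its diagonal $2\times2$ blocks are therefore $\tau$, and its other blocks are $c_{kl}N$ for a Seidel matrix $(c_{kl})$ of order 3. On odd vectors $C$ acts as $2(c_{kl})-I$, whose square must be $9I$. This holds exactly when $c_{12}c_{13}c_{23}=1$. Swaps within pairs then make every $c_{kl}$ with $k\ne l$ equal to 1.

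This determines $H$, and (4) holds. For distinct $u,v,w$ in the class of size 4, the cross-ratio $h_{uu}h_{vw}/(h_{uw}h_{vu})$ is $-i$. For $\bar H$ it is $i$. So $H$ and $\bar H$ are inequivalent.

### Type (4,4,2): two classes

We may write
$$H=\begin{pmatrix}C_1+iI&iW&X_1\\iV&C_2+iI&X_2\\Y_1&Y_2&\tau+iI\end{pmatrix},$$
with $C_j$ Seidel and $V,W,X_j,Y_j$ real. The equation $HH^*=10I$ reads
$$
\begin{gathered}
W+V^T=-X_1X_2^T,\qquad WC_2=C_1V^T,\qquad C_jY_j^T=-X_j\tau,\\
Y_1^T+WY_2^T=X_1,\qquad Y_2^T+VY_1^T=X_2,\qquad Y_1Y_1^T+Y_2Y_2^T=8I,\\
C_1^2+WW^T+X_1X_1^T=C_2^2+VV^T+X_2X_2^T=9I .
\end{gathered}\tag{5}
$$
Applied to $H^T$, these equations give
$$C_jX_j=-Y_j^T\tau,\qquad V^TX_2=Y_1^T-X_1,\qquad W^TX_1=Y_2^T-X_2,$$
and also $X_1^TX_1=4I+t\tau$ and $X_2^TX_2=4I-t\tau$ for some $t\in\{0,\pm2,\pm4\}$.

In particular $C_1^2X_1=X_1$. If $t=\pm2$, the column space of $X_1$ contains a coordinate vector. This is impossible because $C_1^2$ has diagonal entries 3.

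Multiplying the first equation of (5) by $X_1^T$ on the left and $X_2$ on the right gives
$$X_1^TY_1^T+Y_2X_2=(t^2-8)I.$$
Each diagonal entry on the left is a sum of eight signs. So $Y_j=X_j^T$ if $t=\pm4$, and $Y_j=-X_j^T$ if $t=0$.

**Case $t=\pm4$.** Exchanging the two large classes and changing signs, take $X_1=(\mathbf1,\mathbf1)$ and $X_2=(\mathbf1,-\mathbf1)$. Then $V=-W^T$, $C_1\mathbf1=-\mathbf1$ and $C_2\mathbf1=\mathbf1$. After reordering,
$$C_1=-C_2=\begin{pmatrix}\tau&-J\\-J&\tau\end{pmatrix}.$$
By (5), both $WW^T$ and $W^TW$ act as 0 on even vectors and as 8 on odd vectors. Hence $W=K\otimes N$ for a real Hadamard matrix $K$ of order 2. Swaps within pairs negate rows and columns of $K$, so all choices are equivalent. They satisfy (5).

**Case $t=0$.** Take $X_1=X_2=X$ with rows $(1,1),(1,1),(1,-1),(1,-1)$. Then $C_jX=X\tau$, $WX=VX=-2X$ and $W+V^T=-XX^T$. After swaps within pairs, these force
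$$C_1=C_2=\begin{pmatrix}\tau&N\\N&-\tau\end{pmatrix},\quad
W=\begin{pmatrix}-J&\epsilon N\\\epsilon'N&-J\end{pmatrix},\quad
V^T=\begin{pmatrix}-J&-\epsilon N\\-\epsilon'N&-J\end{pmatrix}$$
with signs $\epsilon,\epsilon'$. The equation $WC_2=C_1V^T$ holds exactly when $\epsilon'=-\epsilon$, and then all of (5) holds. Swapping within both pairs of the first class negates $\epsilon$ and preserves $C_1$. So there is again one equivalence class.

The blocks $X_j,Y_j$ have rank 1 in the first case and rank 2 in the second. The two cases are therefore not ACT-equivalent.

## 5. Type $(2^5)$

Call $\{a,b\}\subset\mathbb Z_5$ a *side* if $b=a\pm1$ and a *chord* if $b=a\pm2$. We may take every diagonal block of $H$ to be $\tau+iI$. The other blocks are imaginary on sides and real on chords.

Put $\sigma=\operatorname{diag}(1,-1)$ and $F=\sigma+\tau$. Conjugate every block of $H$ by $F/\sqrt2$, and call the result $G$. Its diagonal blocks are $\sigma+iI$. Write its other blocks as $iM_{ab}$ on sides and $M_{ab}$ on chords. A nonsingular $M_{ab}$ is a real Hadamard matrix. A singular one has a single nonzero entry, equal to $\pm2$.

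Conjugation by $F/\sqrt2$ preserves the group of signed permutation matrices of order 2. This has two consequences.

- Conjugating $G$ by a diagonal sign matrix, which we call a *sign change*, is an equivalence of $H$.
- An equivalence between two such matrices $H$ induces a monomial equivalence between the matrices $G$ that respects pairs. Indeed, paired rows have real quotient in eight places, as do paired columns. So an equivalence acts on each pair by a unit times a signed permutation. This also applies when one of the matrices is replaced by its complex conjugate.

The equation $GG^*=10I$ consists of $\sum_{b\ne a}M_{ab}M_{ab}^T=8I$ and the cyclic shifts of
$$M_{01}+M_{10}^T=-M_{03}M_{13}^T, \tag{6}$$
$$M_{01}\sigma-\sigma M_{10}^T=M_{02}M_{12}^T-M_{04}M_{14}^T, \tag{7}$$
$$M_{02}\sigma+\sigma M_{20}^T=-M_{01}M_{21}^T, \tag{8}$$
$$M_{20}^T-M_{02}=M_{03}M_{23}^T-M_{04}M_{24}^T. \tag{9}$$

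**Lemma 7.** *The blocks on sides are all singular or all nonsingular. The same holds for chords.*

**Proof.** The right sides of (6) and (8) have even entries. So $M_{ab}$ is singular exactly when $M_{ba}$ is.

Suppose $M_{10}$ is singular and $M_{40}$ is not. Apply Theorem 1 to pair 0 of $H$ with $(\alpha,\gamma)=(i,-i)$, obtaining another $\mathrm{BH}(4,10)$ matrix. Outside row pair 0, this negates $S$ on column pair 0 in exactly the $w$-rows.

The two rows of pair 1 are of the same kind ($z$ or $w$), and exactly one row $r$ of pair 4 is of that kind. In the new $S$, row $r$ has distance 4 from its former twin, 6 from the rows of pair 1, and 4 or 6 from the rows of pairs 2 and 3. The rows of pair 0 are still twins. So the class of $r$ has size 1 or 3, contradicting Lemma 6.

The same argument applies to any two sides, or any two chords, at a vertex. ∎

Multiplying $H$ by $i$ and relabelling by $a\mapsto2a$ exchanges sides and chords. Three cases remain.

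### All blocks singular: two conjugate classes

Index $G$ by ten *points*. Write its diagonal entries as $s_u+i$ with $s_u=\pm1$, and its other entries as $2n_{uv}$. Put $n_{uu}=0$. Each row has two nonzero $n_{uv}$, and orthogonality of rows $u\ne v$ says
$$(s_u+i)\bar n_{vu}+(s_v-i)n_{uv}+2\sum_w n_{uw}\bar n_{vw}=0. \tag{10}$$
Since 2 does not divide $1\pm i$, we have $n_{uv}\neq0$ exactly when $n_{vu}\ne0$. The support of $n$ is thus a 2-regular graph, with one edge over each edge of the complete graph on $\mathbb Z_5$. By (10), nonadjacent points cannot have exactly one common neighbour. So the cycles have length at most 4, and their lengths are $3,3,4$.

On an edge write $\bar n_{vu}=\theta n_{uv}$ with $\theta=\pm1$. The first two terms of (10) sum to
$$(s_u+s_v)n_{uv}\ \text{ if }\theta=1,\qquad (s_v-s_u-2i)n_{uv}\ \text{ if }\theta=-1 .$$
On a triangle this must have modulus 2, so $s_u=s_v$. On the 4-cycle it must vanish, so $\theta=1$ and $s_u=-s_v$. For opposite points of the 4-cycle, (10) then says that the product of $n$ around it is $-1$. In particular the 4-cycle uses an even number of sides.

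The two triangles lie over triples with exactly one common element, say 0. The parity condition forces these triples to be $\{0,1,4\}$ and $\{0,2,3\}$. If $s_u=s$ on the first triangle, then $s_u=-s$ on the second. So $s$ determines the graph, and the signs do alternate on its 4-cycle.

The first triangle uses two sides and the second uses one. On them, (10) is therefore equivalent to
$$\theta=1,\ \ n_{uv}n_{vw}n_{wu}=-s\qquad\text{and}\qquad\theta=-1,\ \ n_{uv}n_{vw}n_{wu}=i,$$
respectively. Thus every $\theta$ and the product around each cycle are prescribed, and there are no other conditions. For each $s$ there is exactly one solution up to sign changes.

On either triangle,
$$\frac{g_{uu}g_{vw}}{g_{uw}g_{vu}}=-\frac{1+si}2 .$$
The diagonal entries of $G$ are recognized by their modulus, so this value is an invariant. The two solutions are inequivalent, and complex conjugation exchanges their classes.

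### Sides nonsingular, chords singular: one class

Label the rows and columns of each block by the eigenvalues $\pm1$ of $\sigma$. The nonzero entries of $M_{03}$ and $M_{13}$ lie in different columns, since the columns of $G$ have equal norms. So (6) gives $M_{a+1,a}=-K_a^T$, where $K_a=M_{a,a+1}$.

Let the nonzero entry of $M_{a,a+2}$ lie in row $s_a$. That of $M_{a,a-2}$ then lies in row $-s_a$. Equation (8) becomes $M_{02}\sigma+\sigma M_{20}^T=K_0K_1$, which is nonsingular. So $M_{02}$ is supported at $(s_0,s_2)$ and $M_{20}^T$ at $(-s_0,-s_2)$. This gives
$$M_{02}=\tfrac{s_2}2(I+s_0\sigma)K_0K_1,\qquad M_{20}^T=-\tfrac{s_0}2K_0K_1(I-s_2\sigma). \tag{11}$$
Substitute into (7) and divide entry $(j,k)$ by the corresponding entry of $K_0$:
$$j+k=s_2(1+js_0)-s_4(1-ks_1)\qquad(j,k=\pm1).$$
Summing over $j,k$ gives $s_2=s_4$. By cyclic symmetry all $s_a$ agree, and then (7) holds. Relabelling by $a\mapsto-a$ if necessary, take $s_a=1$.

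Each $K_aK_{a+1}$ is now diagonal. Use sign changes to make the first column of every $K_a$ constant. Diagonality then makes the first rows constant too, so $K_a=\epsilon_aF$ with $\epsilon_a=\pm1$. By (11), equation (9) becomes
$$-2\epsilon_0\epsilon_1I=2\epsilon_2\epsilon_3\epsilon_4I.$$
So the only remaining condition is $\prod_a\epsilon_a=-1$. Sign changes make all $\epsilon_a=-1$, giving exactly one class.

### All blocks nonsingular: two transposed classes

Put $\kappa=\sigma\tau$, so $\kappa^2=-I$. The algebra $\mathcal C=\mathbb RI+\mathbb R\kappa$ is a copy of $\mathbb C$. Its conjugation, written with a bar in this subsection, is transposition, and $\sigma z=\bar z\sigma$. The real Hadamard matrices of order 2 are $z$ and $z\sigma$ with $z\in\{\pm1\pm\kappa\}$, of determinant $2$ and $-2$ respectively.

In each of (6) and (8), the three nonzero terms must all lie in $\mathcal C$ or all in $\mathcal C\sigma$. So the signs $\delta_{ab}=\frac12\det M_{ab}$ are symmetric in $a,b$, with $\delta_{01}=\delta_{03}\delta_{13}$ and $\delta_{02}=-\delta_{01}\delta_{12}$. The first relation shows that the product of $\delta$ over the sides is 1. Sign changes therefore make $\delta=1$ on all sides, and then $\delta=-1$ on all chords.

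Write $M_{ab}=z_{ab}$ on sides and $M_{ab}=z_{ab}\sigma$ on chords. Equations (6) and (8), for $G$ and for $G^T$, become
$$z_{ab}+\bar z_{ba}=-z_{ac}\bar z_{bc}=-z_{ca}\bar z_{cb}\qquad(a\ne b,\ 2c=a+b). \tag{12}$$
The left side has modulus 2, so $z_{ba}=\theta_{ab}z_{ab}$ with $\theta_{ab}=\pm1$. The second equality shows that $\theta$ is constant on sides and constant on chords.

Multiply the first equality over its five cyclic shifts. The right side is real, because $(c,b)$ is a shift of $(a,c)$. If $\theta_{ab}=-1$, the left side would be a product of five nonzero imaginary numbers. Hence $\theta=1$ throughout.

Now (12) gives $z_{ac}=\pm z_{bc}$. So $z_{ab}=\xi_{ab}x$ on sides and $z_{ab}=\xi_{ab}y$ on chords, where $x,y\in\{1\pm\kappa\}$ and the signs satisfy $\xi_{ab}=-\xi_{ac}\xi_{bc}$. The product of $\xi$ over the sides is $-1$. Sign changes therefore make $\xi=-1$ on all sides, and hence on all chords. We obtain
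$$M_{ab}=-x\ \text{ on sides},\qquad M_{ab}=-y\sigma\ \text{ on chords}.$$
These satisfy (6) and (8), and both sides of (7) and (9) vanish.

Conjugating every block by $\sigma$ replaces $(x,y)$ by $(\bar x,\bar y)$. This leaves the two cases $y=x$ and $y=\bar x$, which transposition exchanges.

They are inequivalent. For fixed $a\ne b$, the three block products $G_{ac}G_{bc}^*$ with $c\ne a,b$ are, up to units, $2I$, $xy\sigma$ and $xy\sigma$. They have the same support exactly when $y=\bar x$. Monomial equivalences that respect pairs preserve this property.

### The count

| Type | Further invariant | Classes | Exchanged by |
|---|---|---|---|
| $(10)$ | | 1 | |
| $(6,4)$ | | 2 | conjugation |
| $(4,4,2)$ | $X_j,Y_j$ of rank 1 | 1 | |
| $(4,4,2)$ | $X_j,Y_j$ of rank 2 | 1 | |
| $(2^5)$ | 20 singular blocks | 2 | conjugation |
| $(2^5)$ | 10 singular blocks | 1 | |
| $(2^5)$ | no singular block | 2 | transposition |

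The first two columns are ACT-invariants, and each line is a single ACT-class. So there are 10 equivalence classes and 7 ACT-classes, which proves Theorem 2. ∎
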